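\documentclass[12pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollaryx}[thmx]{Corollary}
\newtheorem{propositionx}[thmx]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}

\title{On fundamental groups of links of rational singularities}
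\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koll\'ar asked for a characterization of the fundamental groups of links of rational singularities. We solve this problem for torsion-free cubulated hyperbolic groups and for fundamental groups of closed real hyperbolic manifolds: such a group occurs if and only if its first and second rational homology groups vanish. In particular, a random group of density between $0$ and $1/6$ occurs for no rational singularity, although by a theorem of Kapovich and Koll\'ar it occurs for a Cohen--Macaulay one. The proof shows that every homomorphism from the fundamental group of the link to one of these groups comes from the dual complex of a resolution.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of the link is one of the oldest invariants of a singularity, and much work has gone into understanding what the local ring knows about it. It is finite for Kawamata log terminal singularities \cite{Bra21}, while every finitely presented group occurs for some isolated normal threefold singularity \cite{KK14}. For the log canonical case, see \cite{FM23}.

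Cohomological conditions on the local ring are reflected in the homology of this group. A finitely presented group $G$ is \textit{$\QQ$-perfect} if $H_1(G,\QQ)=0$, and \textit{$\QQ$-superperfect} if moreover $H_2(G,\QQ)=0$. Kapovich and Koll\'ar \cite{KK14} proved that the fundamental groups of links of isolated Cohen--Macaulay threefold singularities are exactly the $\QQ$-perfect groups. For rational singularities, they obtained the implications
\begin{equation}\tag{KK}\label{eq:KK}
G \text{ is $\QQ$-superperfect}
\ \Longrightarrow\
\begin{array}{c} G \text{ is $\pi_1$ of the link of}\\ \text{a rational singularity}\end{array}
\ \Longrightarrow\
G \text{ is $\QQ$-perfect}.
\end{equation}
The first implication cannot be reversed, as one sees from cones over fake projective planes. Koll\'ar \cite{Kol13a} posed the problem of characterizing the groups in the middle.

The corresponding question for the dual complex of a resolution is well understood. For a rational singularity this complex is $\QQ$-acyclic, and its fundamental group can be any $\QQ$-superperfect group \cite{KK14}; see \cite{Bur26} for a recent extension of the acyclicity statement to a dual complex attached to arbitrary varieties. The link has two further sources of loops: the meridians of the exceptional divisors, and the exceptional divisors themselves. We show that neither can contribute to the following class of groups.

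\begin{definition}\label{def:thin}
A group $G$ is \textit{thin} if it is torsion-free and word hyperbolic, and has the following property. If $S$ is a smooth connected projective variety and $\rho:\pi_1(S)\to G$ has non-cyclic image, then there is a morphism $q:S\to C$ to a smooth projective curve such that $\rho$ factors through $q_*:\pi_1(S)\to\pi_1(C)$.
\end{definition}

Factorization properties of this kind are a central theme in the theory of K\"ahler groups (see \cite{CT89}, \cite{DG05}, \cite{Py13}, \cite{DP19}). As we recall in Section \ref{sec:examples}, known results imply that the following groups are thin:
\begin{itemize}
\item torsion-free hyperbolic groups that are \textit{cubulated}, that is, act properly and cocompactly on a CAT(0) cube complex, for instance torsion-free finitely presented $C'(1/6)$ groups;
\item fundamental groups of closed real hyperbolic manifolds.
\end{itemize}

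Our main result is a restriction on the fundamental group of the link of an arbitrary rational singularity. The singularity need not be isolated, and only two of the higher direct images in the definition of rationality play a role.

\begin{thmx}\label{thm:main}
Let $x$ be a point of a normal complex variety $X$ of dimension at least $2$, with link $L$. Assume that $R^1f_*\cO_Y=R^2f_*\cO_Y=0$ for a resolution $f:Y\to X$. Then every homomorphism from $\pi_1(L)$ to a thin group $G$ induces the zero map
\[H_i(\pi_1(L),\QQ)\to H_i(G,\QQ)\quad\text{for } i=1,2.\]
\end{thmx}

Together with the first implication in (\ref{eq:KK}), this solves Koll\'ar's problem for thin groups.

\begin{corollaryx}\label{cor:characterization}
A thin group is the fundamental group of the link of a rational singularity if and only if it is $\QQ$-superperfect.
\end{corollaryx}

It follows that the second implication in (\ref{eq:KK}) cannot be reversed either, and in fact fails for generic groups. An explicit example with two generators and three relations is given in Example \ref{ex:explicit}.

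\begin{corollaryx}\label{cor:random}
With overwhelming probability, a random group of density $0<d<1/6$ is the fundamental group of the link of an isolated Cohen--Macaulay singularity, but not of the link of any rational singularity.
\end{corollaryx}

Kapovich and Koll\'ar realize a given group by building it into the dual complex. For $\QQ$-perfect thin groups, our proof shows that there is no other way, whatever the local ring. This also shows that their characterization for Cohen--Macaulay threefolds does not hold in any fixed higher dimension.

\begin{thmx}\label{thm:isolated}
Let $x\in X$ be an isolated normal singularity of dimension $n\ge 2$, and suppose that the fundamental group $G$ of its link is thin and $\QQ$-perfect. Let $f:Y\to X$ be a log resolution which is an isomorphism away from $x$, and let $D$ be the dual complex of its exceptional divisor. Then:
\begin{enumerate}
\item $G\cong\pi_1(D)$, and $\dim H_2(G,\QQ)\le\dim_\CC(R^2f_*\cO_Y)_x$.
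\item If $X$ is Cohen--Macaulay and $n\ge 4$, then $G$ is $\QQ$-superperfect.
\item If $X$ has rational singularities and $n=3$, then $G$ has a presentation with as many relations as generators.
\end{enumerate}
\end{thmx}

We do not obtain a characterization among all finitely presented groups, and in that generality Koll\'ar's problem remains open. In Section \ref{sec:not-thin} we explain why neither torsion-freeness nor the factorization property can be dropped from Corollary \ref{cor:characterization}. We also record there an obstruction of a different kind, which applies to some virtually abelian groups.

\begin{propositionx}\label{prop:crystallographic}
For $r\ge 3$, the $\QQ$-perfect group $\ZZ^r\rtimes\{\pm1\}$ is not the fundamental group of the link of an isolated rational singularity.
\end{propositionx}

The main difficulty in the proof of Theorem \ref{thm:main} is that the exceptional divisor is reducible. Definition \ref{def:thin} gives a curve for each component with non-cyclic monodromy, and these curves are related by correspondences coming from the double locus. Such a system of curves need not have a common quotient. Using harmonic measures on the boundary of $G$, we prove that it has one when the correspondences preserve a covering with torsion-free hyperbolic group (Theorem \ref{thm:core}).

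\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the facts that we need about links, hyperbolic groups and harmonic functions. In Section \ref{sec:meridians} we show that meridians die in every torsion-free hyperbolic group. In Section \ref{sec:curves} we construct the common quotient curve. Theorems \ref{thm:main} and \ref{thm:isolated} and Corollary \ref{cor:characterization} are proved in Section \ref{sec:proof}. The last two sections treat examples of groups that are thin and of groups that are not.

\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\CC$, and topological notions refer to the classical topology. Resolutions are projective. A \textit{$G$-covering} is a principal bundle for the discrete group $G$, acting on the left; its total space may be disconnected. On a connected space, isomorphism classes of $G$-coverings correspond to conjugacy classes of homomorphisms from the fundamental group to $G$. We call the image of this homomorphism the \textit{monodromy group}. The trivial group counts as cyclic.

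\subsection{Links and dual complexes}\label{subsec:links}

Let $X$ be a normal affine variety of dimension $n\ge2$, and let $x\in X$. Choose a resolution $f:Y\to X$ such that $E=f^{-1}(x)_{\rm red}=\bigcup E_i$ is a simple normal crossing divisor. Let $U$ be the intersection of $X$ with a small open ball around $x$, and set
\[N=f^{-1}(U),\qquad N^*=N\smallsetminus E.\]
Then $U\smallsetminus\{x\}$ is homotopy equivalent to the link $L$, and $N$ deformation retracts onto the connected projective variety $E$. Since $X$ is normal, the map $\pi_1(N^*)\to\pi_1(L)$ is surjective. The map $\pi_1(N^*)\to\pi_1(N)\cong\pi_1(E)$ is also surjective, and its kernel is normally generated by the \textit{meridians} $\mu_i$, the small positive loops around the $E_i$.

The \textit{strata} of $E$ are the connected components of the intersections of the $E_i$. The dual complex $D$ has one $k$-cell for each stratum of codimension $k$ in $E$. A partition of unity subordinate to regular neighborhoods of the $E_i$ defines a map $c:E\to D$, which is surjective on fundamental groups.

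\begin{lemma}\label{lem:nerve}
A $G$-covering of $E$ which is trivial on each $E_i$ is the pullback of a $G$-covering of $D$.
\end{lemma}

\begin{proof}
Choose a section over the regular neighborhood of each $E_i$. On each connected component of a double intersection, the two sections differ by an element of $G$. These elements satisfy the cocycle condition on the components of the triple intersections. They therefore define a $G$-covering of $D$, whose pullback has the same transition functions as the given covering.
\end{proof}

We use the following standard facts about the mixed Hodge structure of $E$; see \cite{DB81}, \cite{Ste83} and \cite{PS08}.

\begin{proposition}\label{prop:hodge}
With the notation above:
\begin{enumerate}
\item The natural map $H^i(E,\CC)\to H^i(E,\cO_E)$ is surjective, and identifies the target with $\Gr_F^0H^i(E,\CC)$.
\item The map $c^*$ identifies $H^i(D,\CC)$ with $W_0H^i(E,\CC)$, which injects into $H^i(E,\cO_E)$.
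\item The Hodge types of $H^1(E,\CC)$ are among $(0,0)$, $(0,1)$, $(1,0)$, and
\[\Gr_1^WH^1(E,\CC)\cong\ker\Big(\bigoplus_iH^1(E_i,\CC)\to\bigoplus_{i<j}H^1(E_i\cap E_j,\CC)\Big).\]
\end{enumerate}
\end{proposition}

The next lemma, also well known, is the only place where the hypothesis of Theorem \ref{thm:main} on higher direct images is used.

\begin{lemma}\label{lem:vanishing}
For every $i>0$ we have $\dim H^i(D,\CC)\le\dim_\CC(R^if_*\cO_Y)_x$. If $R^1f_*\cO_Y=0$, then $H^1(E,\CC)=0$, and the maps $H^i(L,\QQ)\to H^i(N^*,\QQ)$ are injective for $i=1,2$.
\end{lemma}

\begin{proof}
By GAGA we may work with analytic sheaves. The surjection in Proposition \ref{prop:hodge}(1) factors as
\[H^i(E,\CC)=(R^if_*\CC)_x\to(R^if_*\cO_Y)_x\to H^i(E,\cO_E),\]
so the last arrow is surjective. The inequality follows from Proposition \ref{prop:hodge}(2).

If $R^1f_*\cO_Y=0$, then $\Gr_F^0H^1(E,\CC)=0$, so $H^1(E,\CC)=0$ by Proposition \ref{prop:hodge}(3) and Hodge symmetry. Since $f_*\cO_Y=\cO_X$, the exponential sequence embeds $R^1f_*\ZZ$ in $R^1f_*\cO_Y$. Thus $f_*\QQ=\QQ$ and $R^1f_*\QQ=0$. The last assertion now follows from the Leray spectral sequence of $N^*\to U\smallsetminus\{x\}$.
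\end{proof}

\subsection{Hyperbolic groups}

Let $G$ be a torsion-free hyperbolic group, and let $\partial G$ be its boundary, a compact metrizable space. We refer to \cite{BH99} and \cite{Bow99} for the following facts.

\begin{proposition}\label{prop:hyperbolic}
\begin{enumerate}
\item For $g\ne1$, the centralizer $Z(g)$ is infinite cyclic, and is the unique maximal cyclic subgroup containing $g$. It is malnormal: if $hZ(g)h^{-1}\cap Z(g)\ne1$, then $h\in Z(g)$.
\item A non-cyclic subgroup of $G$ is non-elementary. Its centralizer is trivial, and its subgroups of finite index are non-cyclic.
\item Every sequence of distinct elements of $G$ has a subsequence $(g_k)$ for which there are $a,b\in\partial G$ such that $g_k\to a$ uniformly on compact subsets of $\partial G\smallsetminus\{b\}$.
\end{enumerate}
\end{proposition}

We give the space $\Prob(\partial G)$ of probability measures the weak-$*$ topology.

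\begin{lemma}\label{lem:proper}
If $K,K'\subset\Prob(\partial G)$ are compact sets of non-atomic measures, then $gK\cap K'\neq\emptyset$ for only finitely many $g\in G$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $g_k\in G$ and $\lambda_k\in K$ with $g_k\lambda_k\in K'$. After passing to a subsequence, we may assume that $\lambda_k\to\lambda\in K$, that $g_k\lambda_k\to\lambda'\in K'$, and that $a,b$ are as in Proposition \ref{prop:hyperbolic}(3). Choose a closed neighborhood $V$ of $b$ with $\lambda(V)<1/2$. Then $\lambda_k(V)<1/2$ for $k\gg0$. Every closed neighborhood $W$ of $a$ contains $g_k(\partial G\smallsetminus V)$ for $k\gg0$, so $\lambda'(W)\ge1/2$. Hence $\lambda'$ has an atom at $a$, a contradiction.
\end{proof}

\subsection{Harmonic functions and stationary measures}

Let $m$ be a probability measure on a countable group $\Gamma$. A function $h$ on $\Gamma$ is \textit{$m$-harmonic} if $h(\gamma)=\sum_\delta m(\delta)h(\gamma\delta)$ for all $\gamma$. A measure $\lambda$ on a $\Gamma$-space is \textit{$m$-stationary} if $\lambda=\sum_\delta m(\delta)\,\delta\lambda$. We need the discretization theorem of Furstenberg and Lyons--Sullivan, and the uniqueness of stationary measures.

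\begin{theorem}[{\cite{LS84}, \cite{Kai92}; see also \cite{BL96}}]\label{thm:LS}
Let $M$ be a connected normal covering of a compact Riemannian manifold, with non-amenable deck group $\Gamma$, and let $o\in M$. There is a probability measure $m$ on $\Gamma$, of full support, such that
\[h\longmapsto\big(\gamma\mapsto h(\gamma o)\big)\]
is an isomorphism of ordered vector spaces from the bounded harmonic functions on $M$ to the bounded $m$-harmonic functions on $\Gamma$.
\end{theorem}

\begin{theorem}[{see \cite[Theorem 1.1]{MT18}}]\label{thm:stationary}
Let $\Gamma$ be a non-elementary subgroup of a hyperbolic group $G$, and let $m$ be a probability measure on $\Gamma$ of full support. Then there is a unique $m$-stationary probability measure on $\partial G$, and it is non-atomic.
\end{theorem}

\section{Loops around the exceptional divisor}\label{sec:meridians}

In this section we pass from the link to the exceptional divisor. We keep the notation of Section \ref{subsec:links}, and assume nothing about the singularity except that it is normal. The argument refines Mumford's computation of the first homology of the link of a surface singularity \cite{Mum61}. Similar inequalities appear in the study of nonpositively curved metrics on graph manifolds; see \cite{BS05}.

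\begin{proposition}\label{prop:meridians}
Let $G$ be a torsion-free hyperbolic group. Then every homomorphism $\rho:\pi_1(N^*)\to G$ factors through $\pi_1(E)$.
\end{proposition}

\begin{proof}
For $g\ne1$ let $|g|$ be the index of $\langle g\rangle$ in $Z(g)$, and set $|1|=0$. This number depends only on the conjugacy class of $g$. Put $a_i=|\rho(\mu_i)|$. We must show that all the $a_i$ vanish.

Embed $Y$ in a projective space, and let $S\subset Y$ be the intersection of $n-2$ general hyperplanes. Then $S$ is a smooth surface, and the $C_i=E_i\cap S$ are smooth connected curves forming a simple normal crossing divisor. A meridian of $C_i$ in $S$ is a meridian of $E_i$. The morphism $f|_S$ is birational onto its image and contracts the $C_i$, so the matrix $(C_i\cdot C_j)$ is negative definite \cite{Mum61}. Set $A=\sum a_iC_i$. It suffices to prove that
\begin{equation}\label{eq:nef}
A\cdot C_j\ge0\quad\text{for all } j,
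\end{equation}
since then $A^2\ge0$, and hence $A=0$.

The inequality is clear if $a_j=0$, so assume that $a_j>0$. Remove from $C_j$ small discs around the points $p$ where it meets the other curves, and let $M_j\subset N^*$ be the normal circle bundle in $S$ over what remains. If $p\in C_j\cap C_{i(p)}$, the corresponding boundary torus of $M_j$ contains a meridian $\mu_p$ of $C_{i(p)}$. In $H_1(M_j,\ZZ)$ we have Mumford's relation
\[(C_j^2)\,\mu_j+\sum_p\mu_p=0.\]

The fiber $\mu_j$ is central in $\pi_1(M_j)$, so $\rho$ maps $\pi_1(M_j)$ into $Z(\rho(\mu_j))\cong\ZZ$. This gives a homomorphism $\varphi:H_1(M_j,\ZZ)\to\ZZ$, whose sign we choose so that $\varphi(\mu_j)=a_j$. By Proposition \ref{prop:hyperbolic}(1), all nontrivial elements of $Z(\rho(\mu_j))$ have the same centralizer. Therefore $\varphi(\mu_p)=\pm a_{i(p)}$, and
\[A\cdot C_j=a_jC_j^2+\sum_pa_{i(p)}\ \ge\ \varphi(\mu_j)\,C_j^2+\sum_p\varphi(\mu_p)=0.\]
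This proves (\ref{eq:nef}).
\end{proof}

\section{Curves with a $G$-covering}\label{sec:curves}

Throughout this section, $G$ is a torsion-free hyperbolic group.

\begin{definition}
A \textit{$G$-curve} is a pair $(C,P)$, where $C$ is a smooth connected projective curve and $P\to C$ is a $G$-covering with non-cyclic monodromy group. A \textit{morphism} $(C',P')\to(C,P)$ is a non-constant morphism $q:C'\to C$ such that $q^*P\cong P'$. Two $G$-curves are \textit{commensurable} if some $G$-curve admits a morphism to both.
\end{definition}

A non-constant morphism of curves has image of finite index on fundamental groups. By Proposition \ref{prop:hyperbolic}(2), the pullback of a $G$-curve along such a morphism is again a $G$-curve. Taking fiber products, we see that commensurability is an equivalence relation. Our goal is the following.

\begin{theorem}\label{thm:core}
Every commensurability class of $G$-curves contains a $G$-curve $(C_0,P_0)$ to which each member of the class admits exactly one morphism.
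\end{theorem}

We call $(C_0,P_0)$ the \textit{core} of the class, by analogy with the core of a non-arithmetic hyperbolic curve \cite{Moc98}. Here the morphisms are allowed to ramify.

The automorphism group of a $G$-covering over a connected base is the centralizer of its monodromy group. For a $G$-curve it is therefore trivial. This has the following consequence.

\begin{lemma}\label{lem:descent}
Let $(C,P)$ and $(C,Q)$ be $G$-curves, and let $q:C'\to C$ be a non-constant morphism of smooth connected projective curves. If $q^*P\cong q^*Q$, then $P\cong Q$.
\end{lemma}

\begin{proof}
We may assume that $q$ is Galois. The isomorphism $q^*P\cong q^*Q$ is unique, hence Galois invariant. It thus descends to the complement $C^\circ$ of the branch locus. Since $\pi_1(C^\circ)\to\pi_1(C)$ is surjective, it extends over $C$.
\end{proof}

\subsection{Harmonic measures}

The technical ingredient in the proof of Theorem \ref{thm:core} is the boundary map of Furstenberg \cite{Fur71}, closely related to the harmonic measures of Garnett \cite{Gar83}. What matters for us is that on a curve it depends only on the complex structure.

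\begin{proposition}\label{prop:harmonic}
Let $(C,P)$ be a $G$-curve. There is a unique $G$-equivariant map
\[\nu:P\to\Prob(\partial G),\qquad y\mapsto\nu_y,\]
such that $h_u(y)=\int u\,d\nu_y$ is harmonic for every continuous real function $u$ on $\partial G$. The measures $\nu_y$ are non-atomic, and $\nu$ is compatible with pullback along morphisms of $G$-curves.
\end{proposition}

\begin{proof}
Let $M$ be a connected component of $P$, and let $\Gamma\subset G$ be its stabilizer, a non-elementary group. It is enough to prove existence and uniqueness for $\Gamma$-equivariant maps on $M$. Choose a conformal metric on $C$ and a point $o\in M$. Let $m$ be the measure of Theorem \ref{thm:LS}, and let $\lambda$ be the stationary measure of Theorem \ref{thm:stationary}.

For each $u$, the function $\gamma\mapsto\int u\,d(\gamma\lambda)$ is bounded and $m$-harmonic. It thus comes from a unique bounded harmonic function $h_u$ on $M$. For $y\in M$, the linear functional $u\mapsto h_u(y)$ is positive and sends $1$ to $1$, so it defines a probability measure $\nu_y$. The functions $h_{u\circ\gamma}$ and $h_u\circ\gamma$ agree on $\Gamma o$, hence everywhere. So $\nu$ is equivariant.

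Conversely, for any $\nu$ as in the statement, Theorem \ref{thm:LS} shows that $\nu_o$ is $m$-stationary, so $\nu_o=\lambda$. Since $o$ was arbitrary, $\nu$ is unique and takes non-atomic values. Finally, the pullback of a harmonic function by a holomorphic map is harmonic, so compatibility with morphisms follows from uniqueness.
\end{proof}

\begin{lemma}\label{lem:independent}
On each connected component $M$ of $P$, there are $u,v$ such that the holomorphic $1$-forms $\partial h_u$ and $\partial h_v$ are linearly independent over $\CC$.
\end{lemma}

\begin{proof}
Otherwise the real functions $h_u|_M$ span a real vector space of dimension at most $3$. Then the measures $\nu_y$, for $y\in M$, span a finite-dimensional space, all of whose elements are non-atomic. The probability measures in this space form a nonempty compact set, invariant under the infinite stabilizer of $M$. This contradicts Lemma \ref{lem:proper}.
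\end{proof}

\subsection{Finiteness of correspondences}

Let $(C,P)$ be a $G$-curve. We say that an irreducible curve $Z\subset C\times C$ \textit{preserves $P$} if it is the image of a map $(q_1,q_2):C'\to C\times C$, where $C'$ is a smooth connected projective curve, $q_1$ and $q_2$ are non-constant, and $q_1^*P\cong q_2^*P$.

\begin{proposition}\label{prop:finite}
Only finitely many curves $Z\subset C\times C$ preserve $P$.
\end{proposition}

\begin{proof}
By compactness, it suffices to show that each point of $C\times C$ has a neighborhood meeting only finitely many of them. Let $B\times B'$ be a small coordinate bidisc around the point, with coordinates $(z,z')$. Choose sections $s$ and $s'$ of $P$ over neighborhoods of the closed discs $\overline B$ and $\overline{B'}$. By Lemma \ref{lem:proper}, the set
\[T=\big\{g\in G \ :\ \nu(s(\overline B))\cap g\,\nu(s'(\overline{B'}))\ne\emptyset\big\}\]
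is finite. Choose $u,v$ as in Lemma \ref{lem:independent} for the component of $P$ containing $s(B)$. For $w\in\{u,v\}$ and $g\in T$, write
\[\partial(h_w\circ s)=\alpha_w(z)\,dz,\qquad\partial(h_w\circ gs')=\beta_{w,g}(z')\,dz',\]
and consider the holomorphic function
\[\Phi_g(z,z')=\alpha_u(z)\beta_{v,g}(z')-\alpha_v(z)\beta_{u,g}(z').\]

Now let $Z$ preserve $P$, and let $t\mapsto(z(t),z'(t))$ be the restriction of $(q_1,q_2)$ to a small disc in $C'$ which is mapped into $B\times B'$. Over this disc, the isomorphism $q_1^*P\cong q_2^*P$ takes the section $s(z(t))$ to $gs'(z'(t))$ for some fixed $g\in G$. By Proposition \ref{prop:harmonic},
\[\nu_{s(z(t))}=\nu_{gs'(z'(t))}\quad\text{for all } t.\]
In particular $g\in T$. Integrating $u$ and $v$ against these measures and applying $\partial/\partial t$, we get
\[\big(\alpha_u,\alpha_v\big)(z(t))\,\frac{dz}{dt}=\big(\beta_{u,g},\beta_{v,g}\big)(z'(t))\,\frac{dz'}{dt}.\]
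The left side is not identically zero. Hence $\beta_{u,g}$ and $\beta_{v,g}$ are not both identically zero, and $\Phi_g(z(t),z'(t))=0$. Since $\alpha_u$ and $\alpha_v$ are linearly independent, it also follows that $\Phi_g$ is not identically zero on $B\times B'$.

We have shown that, inside $B\times B'$, all the curves preserving $P$ lie in the zero set of one nonzero holomorphic function, namely the product of those $\Phi_g$, $g\in T$, which are not identically zero. Only finitely many irreducible components of this zero set meet a smaller bidisc, and each of them lies on at most one irreducible curve of $C\times C$. This completes the proof.
\end{proof}

\subsection{Construction of the core}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $(C,P)$ be a $G$-curve, let $K=\CC(C)$, and fix an algebraic closure $\overline K$. Consider the $G$-curves whose function field is given as a subfield of $\overline K$. Call two of them \textit{equivalent} if their coverings become isomorphic on the curve of some common finite extension inside $\overline K$. The group $\Aut(\overline K/\CC)$ acts on the set of equivalence classes by transport of structure. Let $A$ be the stabilizer of the class of $(C,P)$. It contains $\Gal(\overline K/K)$.

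For $\sigma\in A$, the inclusion $K\subset\overline K$ and the embedding $\sigma|_K$ define a $\overline K$-point of $C\times C$, whose closure is a curve preserving $P$. A given curve arises from only finitely many embeddings $\sigma|_K$, since it is finite over the first factor. By Proposition \ref{prop:finite}, the set $\{\sigma|_K:\sigma\in A\}$ is therefore finite.

Let $K_1$ be the compositum of the fields $\sigma(K)$. It is a finite extension of $K$, generated over $\CC$ by a finite $A$-invariant set. So $A$ acts on $K_1$ through a finite group $F$. Set
\[K_0=\overline K^A=K_1^F\subset K.\]
Let $C_1$ and $C_0=C_1/F$ be the curves of $K_1$ and $K_0$, and let $P_1$ be the pullback of $P$ to $C_1$.

By Lemma \ref{lem:descent}, each element of $F$ lifts to an automorphism of $P_1$ commuting with $G$. The lift is unique, so $F$ acts on $P_1$. The stabilizer of a point of $C_1$ acts on the fiber over that point through a finite subgroup of $G$, hence trivially. It follows that $P_0=P_1/F$ is a $G$-covering of $C_0$ whose pullback to $C_1$ is $P_1$. Thus $(C_0,P_0)$ is a $G$-curve equivalent to $(C,P)$.

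Now let $(C',P')$ be commensurable with $(C,P)$. We can embed $K'=\CC(C')$ in $\overline K$ so that $(C',P')$ is equivalent to $(C,P)$. Then $\Gal(\overline K/K')\subset A$, so $K_0\subset K'$. By Lemma \ref{lem:descent}, this inclusion defines a morphism $(C',P')\to(C_0,P_0)$.

Any morphism $(C',P')\to(C_0,P_0)$ corresponds to an embedding $\tau:K_0\to K'$. Since $\overline K$ is an algebraic closure of both $K_0$ and $\tau(K_0)$, the embedding extends to an automorphism of $\overline K$. This automorphism takes the class of $(C_0,P_0)$ to that of $(C',P')$, which is the same class. So it lies in $A$ and fixes $K_0$ pointwise. Hence $\tau$ is the inclusion, which proves uniqueness.
\end{proof}

\section{Factorization through the dual complex and corollaries}\label{sec:proof}

In this section we prove Theorems \ref{thm:main} and \ref{thm:isolated} and Corollary \ref{cor:characterization}. They all follow from the next statement, in which we use the notation of Section \ref{subsec:links}.

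\begin{theorem}\label{thm:factorization}
Assume that $\Gr_1^WH^1(E,\CC)=0$, and let $G$ be a thin group. Then every homomorphism $\rho:\pi_1(N^*)\to G$ factors through the surjection
\[\pi_1(N^*)\to\pi_1(E)\to\pi_1(D).\]
\end{theorem}

We first describe the idea. If $\rho$ is nontrivial on a component $E_i$, thinness immediately gives a nonzero class in $H^1(E_i,\CC)$. This is not yet a contradiction, since components of $E$ can have nonzero first Betti number even over a smooth point. By Proposition \ref{prop:hodge}(3), what we need is a nonzero collection of classes which agree on the double locus. We obtain one by making the classes canonical, using the core when the monodromy is non-cyclic and malnormality when it is cyclic.

\begin{proof}
By Proposition \ref{prop:meridians}, $\rho$ defines a $G$-covering $P$ of $E$. For a stratum $S$, we write $\Gamma_S\subset G$ for the monodromy group of $P|_S$, defined up to conjugacy. By Lemma \ref{lem:nerve}, it suffices to show that all the $\Gamma_S$ are trivial.

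Call a collection of classes $\eta_S\in H^1(S,\CC)$, indexed by the strata, \textit{compatible} if $\eta_S|_{S'}=\eta_{S'}$ whenever $S'\subset S$. By our assumption and Proposition \ref{prop:hodge}(3), every compatible collection is zero.

\medskip

\noindent\textbf{Step 1.} We attach a commensurability class of $G$-curves to each stratum $S$ with $\Gamma_S$ non-cyclic.

Since $G$ is thin, there are a $G$-curve $(C,Q)$ and a morphism $q:S\to C$, necessarily surjective, with $q^*Q\cong P|_S$. Given two such choices, a general complete intersection curve in $S$ dominates both curves. So the commensurability class of $(C,Q)$ depends only on $S$. We call it the \textit{type} of $S$.

Let $S'\subset S$ be another stratum. If $q|_{S'}$ is constant, then $\Gamma_{S'}$ is trivial. Otherwise $\pi_1(S')\to\pi_1(C)$ has image of finite index, so $\Gamma_{S'}$ is non-cyclic and $S'$ has the same type as $S$.

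\medskip

\noindent\textbf{Step 2.} We show that all the $\Gamma_S$ are cyclic.

Suppose not. Fix a type $\mathcal T$ that occurs, and let $(C_0,P_0)$ be its core. For each stratum $S$ of type $\mathcal T$, Theorem \ref{thm:core} gives a surjective morphism
\[q_S:S\to C_0\quad\text{with}\quad q_S^*P_0\cong P|_S.\]
This morphism is unique. Indeed, by the uniqueness in Theorem \ref{thm:core}, any two such morphisms agree on every general complete intersection curve in $S$.

The curve $C_0$ is not simply connected, so we can choose a nonzero $\eta\in H^1(C_0,\CC)$. Set $\eta_S=q_S^*\eta$ if $S$ has type $\mathcal T$, and $\eta_S=0$ otherwise. We check that this collection is compatible. Let $S'\subset S$.
\begin{itemize}
\item If $S$ has type $\mathcal T$ and $q_S|_{S'}$ is non-constant, then $S'$ has type $\mathcal T$, and $q_{S'}=q_S|_{S'}$ by uniqueness.
\item If $S$ has type $\mathcal T$ and $q_S|_{S'}$ is constant, then $\Gamma_{S'}$ is trivial, and $\eta_S|_{S'}=0=\eta_{S'}$.
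\item If $S$ does not have type $\mathcal T$, then neither does $S'$, by Step 1 and because subgroups of cyclic groups are cyclic. Both classes are then zero.
\end{itemize}
On the other hand, $q_S^*\eta\ne0$ for $S$ of type $\mathcal T$, because $\pi_1(S)\to\pi_1(C_0)$ has image of finite index. This is a contradiction.

\medskip

\noindent\textbf{Step 3.} We show that all the $\Gamma_S$ are trivial.

Suppose not. Let $T\subset G$ be a maximal cyclic subgroup containing some nontrivial $\Gamma_S$, and fix an isomorphism $T\cong\ZZ$. Say that a stratum $S$ \textit{belongs to $T$} if $\Gamma_S$ is nontrivial and conjugate into $T$.

If $S$ belongs to $T$, then the monodromy homomorphism of $P|_S$ has a conjugate with values in $T$. By malnormality, any two such conjugates differ by conjugation by an element of $T$, so they are equal. We obtain a well-defined nonzero class
\[\eta_S\in\operatorname{Hom}(\pi_1(S),\ZZ)\subset H^1(S,\CC).\]
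For all other strata, set $\eta_S=0$.

Let $S'\subset S$. If $S$ belongs to $T$, then either $S'$ belongs to $T$ or $\Gamma_{S'}$ is trivial, and in both cases $\eta_S|_{S'}=\eta_{S'}$. If $S'$ belongs to $T$, then the cyclic group $\Gamma_S$ meets a conjugate of $T$ nontrivially, so $S$ belongs to $T$ by Proposition \ref{prop:hyperbolic}(1). Thus the collection is compatible and nonzero. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sheaves $R^if_*\cO_Y$ do not depend on the resolution, and the statement is local. So we may assume that we are in the situation of Section \ref{subsec:links}. By Lemma \ref{lem:vanishing}, we have $H^1(E,\CC)=0$ and $H^1(D,\QQ)=H^2(D,\QQ)=0$.

Given a homomorphism $\pi_1(L)\to G$, we apply Theorem \ref{thm:factorization} to its composition with $\pi_1(N^*)\to\pi_1(L)$. It shows that the corresponding map $N^*\to K(G,1)$ factors up to homotopy through $D$. For $i=1,2$, the composition
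\[H^i(G,\QQ)\to H^i(\pi_1(L),\QQ)\to H^i(L,\QQ)\to H^i(N^*,\QQ)\]
is therefore zero. The second arrow is injective, since a $K(\pi_1(L),1)$ is obtained from $L$ by attaching cells of dimension at least $3$. The third is injective by Lemma \ref{lem:vanishing}. Hence the first arrow is zero, and the theorem follows by duality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:characterization}]
If a thin group is the fundamental group of the link of a rational singularity, we apply Theorem \ref{thm:main} to the identity map. Conversely, by \cite{KK14} (see also \cite{Kol13a}), every finitely presented $\QQ$-superperfect group is the fundamental group of the link of a rational singularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Here $\pi_1(N^*)=G$. This group surjects onto $\pi_1(E)$ and is $\QQ$-perfect, so $H^1(E,\CC)=0$. By Theorem \ref{thm:factorization}, the identity of $G$ factors through the surjection $G\to\pi_1(D)$, which is therefore an isomorphism. Using Lemma \ref{lem:vanishing}, we get
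\[\dim H_2(G,\QQ)\le\dim H_2(D,\QQ)\le\dim_\CC(R^2f_*\cO_Y)_x.\]
This proves (1).

For an isolated normal singularity one has $(R^if_*\cO_Y)_x\cong H^{i+1}_x(\cO_X)$ for $0<i<n-1$, by Grauert--Riemenschneider vanishing and duality. Thus $R^2f_*\cO_Y=0$ under the hypotheses of (2), and (2) follows from (1).

In case (3), $D$ is a $\QQ$-acyclic complex of dimension at most $2$, so its Euler characteristic is $1$. Collapsing a maximal tree gives the required presentation.
\end{proof}

\section{Cubulated groups and real hyperbolic manifolds}\label{sec:examples}

In this section we check that the groups listed in the introduction are thin, and prove Corollary \ref{cor:random}. A \textit{fibration} is a surjective morphism with connected fibers onto a smooth curve.

\subsection{Real hyperbolic manifolds}

Let $M$ be a closed real hyperbolic manifold. Then $\pi_1(M)$ is torsion-free and hyperbolic. Carlson and Toledo \cite{CT89} proved that every map from a compact K\"ahler manifold $S$ to $M$ is homotopic to one that factors through a circle, or through a holomorphic map from $S$ to a compact Riemann surface. Since $M$ is aspherical, this says that $\pi_1(M)$ is thin.

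\subsection{Cubulated hyperbolic groups}

We use the following theorem of Py.

\begin{theorem}[\cite{Py13}]\label{thm:Py}
Let $S$ be a compact K\"ahler manifold, and let $\rho$ be a homomorphism from $\pi_1(S)$ to a finitely generated Coxeter group. There are a finite \'etale cover $S_0\to S$ and fibrations $p_i:S_0\to\Sigma_i$ onto hyperbolic orbifold curves, $1\le i\le k$, such that the restriction of $\rho$ factors through
\[\pi_1(S_0)\to H_1(S_0,\ZZ)\times\prod_{i=1}^k\pi_1^{\rm orb}(\Sigma_i).\]
\end{theorem}

\begin{proposition}\label{prop:cubulated}
Every torsion-free cubulated hyperbolic group $G$ is thin.
\end{proposition}

\begin{proof}
We begin with an observation. For a fibration $p:S\to C$, the quotient of $\pi_1(S)$ by the image of the fundamental group of a general fiber is the orbifold fundamental group of $C$. The kernel of $\pi_1^{\rm orb}(C)\to\pi_1(C)$ is normally generated by elements of finite order. Since $G$ is torsion-free, a $G$-covering of $S$ which is trivial on a general fiber is therefore pulled back from $C$.

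Let $\rho:\pi_1(S)\to G$ have non-cyclic image, and let $P$ be the associated covering. By Agol \cite{Ago13} and Haglund--Wise \cite{HW08}, a subgroup of finite index in $G$ embeds in a finitely generated right-angled Coxeter group. So Theorem \ref{thm:Py} applies on a finite \'etale cover. Let $N_0$ be the commutator subgroup of $\pi_1(S_0)$, and for $i\ge1$ let $N_i$ be the kernel of $\pi_1(S_0)\to\pi_1^{\rm orb}(\Sigma_i)$. Then $\rho$ kills $\bigcap N_i$, and in particular the iterated commutator of $N_0,\dots,N_k$.

The group $\Gamma=\rho(\pi_1(S_0))$ is non-cyclic. By Proposition \ref{prop:hyperbolic}, its nontrivial normal subgroups are non-cyclic and have trivial centralizers. The commutator of two of them is thus again a nontrivial normal subgroup. It follows that $\rho(N_i)=1$ for some $i$, and $i\ne0$ since $\Gamma$ is not abelian. Hence the pullback of $P$ is trivial on the general fibers of a fibration $p:S_0\to\Sigma$. After passing to a further cover and taking the Stein factorization, we may assume that $S_0\to S$ is Galois, with group $F$.

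By the observation, the pullback of $P$ to $S_0$ comes from a covering of $\Sigma$ with infinite monodromy group. The translate of a general fiber of $p$ by an element of $F$ has trivial monodromy, so it cannot dominate $\Sigma$. Therefore $F$ acts on $\Sigma$, and $p$ descends to a fibration $S\to\Sigma/F$. A general fiber of this fibration has a fiber of $p$ as a finite \'etale cover. Its monodromy group is thus finite, hence trivial. Applying the observation once more, we conclude that $P$ is pulled back from $\Sigma/F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
The following hold with overwhelming probability. The group $G$ is torsion-free and hyperbolic, and its presentation complex is aspherical \cite{Oll05}. It is cubulated \cite{OW11}, and its abelianization is finite \cite{KL19}. Thus $G$ is thin and $\QQ$-perfect. It has more relations than generators, so the Euler characteristic of the presentation complex shows that $H_2(G,\QQ)\ne0$. The result follows from \cite{KK14} and Corollary \ref{cor:characterization}.
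\end{proof}

\begin{example}\label{ex:explicit}
Let $G=\langle a,b\mid r_1,r_2,r_3\rangle$, where
\[r_i=ab^{100i+1}\,ab^{100i+2}\cdots ab^{100i+100}.\]
Each word $ab^ja$ occurs in at most one position among the cyclic words $r_i$. A piece therefore contains at most one letter $a^{\pm1}$, and has length at most $801$. The relators have length at least $15150$ and are not proper powers. So the presentation satisfies $C'(1/6)$ and is aspherical, and $G$ is torsion-free and hyperbolic. It is cubulated by \cite{Wis04}.

The exponent sums $(100,\,10000i+5050)$ span $\QQ^2$, so $H_1(G,\QQ)=0$ and $H_2(G,\QQ)\cong\QQ$. Hence $G$ is the fundamental group of the link of an isolated Cohen--Macaulay threefold singularity. It does not occur for any rational singularity, nor for any isolated Cohen--Macaulay singularity of dimension at least $4$.
\end{example}

\section{Groups that are not thin}\label{sec:not-thin}

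\subsection{Cones over smooth projective varieties}

Let $S$ be a smooth projective variety with $H^i(S,\cO_S)=0$ for all $i>0$, and let $H$ be a sufficiently ample line bundle on $S$. The affine cone over $S\times\PP^1$ with respect to $H\boxtimes\cO(1)$ has an isolated rational singularity \cite[Proposition 3.13]{Kol13b}. Its link is a circle bundle which has degree $\pm1$ on $\PP^1$, so its fundamental group is $\pi_1(S)$. The following familiar surfaces show that the hypotheses in Definition \ref{def:thin} are needed.

\begin{example}
If $S$ is a fake projective plane, then $\pi_1(S)$ is torsion-free and hyperbolic, and $H_2(\pi_1(S),\QQ)\cong\QQ$. So Corollary \ref{cor:characterization} fails without the factorization property. This group and that of Example \ref{ex:explicit} have the same rational homology in degrees $1$ and $2$. Thus these two homology groups do not decide Koll\'ar's problem, even among torsion-free hyperbolic groups.
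\end{example}

\begin{example}
Let $S$ be an elliptic surface over $\PP^1$ with $p_g=q=0$ and three multiple fibers, of multiplicities $2$, $3$ and $7$ (see \cite{Dol81}). Then $\pi_1(S)$ is the Fuchsian triangle group of type $(2,3,7)$. It is hyperbolic and cubulated, and $H_2(\pi_1(S),\QQ)\cong\QQ$. So Corollary \ref{cor:characterization} does not extend to cubulated hyperbolic groups with torsion.
\end{example}

\subsection{Virtually abelian groups}

The cohomology of the link $L$ of an isolated normal singularity of dimension at least $2$ carries a mixed Hodge structure, compatible with cup products and with finite morphisms of germs. The Hodge types of $H^1(L,\CC)$ are among $(0,0)$, $(0,1)$, $(1,0)$, and $\Gr_F^0H^i(L,\CC)\cong H^i(E,\cO_E)$. See \cite{Ste83}, \cite{DH88} and \cite[Chapter 6]{PS08}.

\begin{proof}[Proof of Proposition \ref{prop:crystallographic}]
Suppose that $\pi_1(L)\cong\ZZ^r\rtimes\{\pm1\}$ for an isolated rational singularity. The double cover $L'\to L$ with fundamental group $\ZZ^r$ is the link of an isolated normal singularity which is finite over the given one. Let $V=H^1(L',\CC)$, a vector space of dimension $r$. The cup product
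\[\textstyle\bigwedge^2V=H^2(\ZZ^r,\CC)\to H^2(L',\CC)\]
is an injective morphism of mixed Hodge structures. The deck transformation acts on $V$ by $-1$, so the image lies in the invariant part $H^2(L,\CC)$.

Since the singularity is rational, the proof of Lemma \ref{lem:vanishing} gives $H^2(E,\cO_E)=0$, that is, $\Gr_F^0H^2(L,\CC)=0$. Hence
\[\textstyle\bigwedge^2\Gr_F^0V=\Gr_F^0\bigwedge^2V=0,\]
and $\dim\Gr_F^0V\le1$. By Hodge symmetry, $r\le2\dim\Gr_F^0V\le2$.
\end{proof}

\end{document}
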